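\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Long-time laws of nonlinear absorption\\ in a finite molecular chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous wave entering a Davydov chain can lose energy to sound by three-wave backscattering. We determine the long-time outcome of this process, for the envelope equations on a finite interval and for initial data of any size. If the sound wave travels forward, every solution converges to a steady state. Sustained periodic or chaotic oscillations of the intensities are therefore impossible, and the limiting absorption takes one of finitely many explicit values, of which only the largest is stable. If the sound wave sits at the edge of the Brillouin zone, generic data lead to total conversion of an arbitrarily weak incident wave. If it travels backward, absorption stops in finite time. Convergence follows from an entropy inequality, obtained by integrating the growth rate of the Lax eigenfunction over the spectral parameter.
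\end{abstract}

\section{Introduction}

A medium that is transparent to a weak wave may cease to be so when the wave can decay into two others. If one decay product runs against the pump, the medium supplies its own feedback. This is the mechanism of Brillouin backscattering and of the mirrorless parametric oscillator.

Spire and Leon \cite{SL} found such a decay in the Davydov model of a molecular chain and called its effect \emph{nonlinear absorption}. They derived three-wave equations, showed that a uniform pump is linearly unstable, and observed a transfer of energy in simulations. They also pointed out the obstacle to an exact treatment. The equations are integrable \cite{ZM,KRB}, but the data are prescribed at opposite ends of a finite interval.

Extensions of inverse scattering to boundary-value problems do not remove this obstacle. They are effective for Raman scattering, where the data lie on characteristics \cite{LM,FM}. For the three-wave system they use the boundary values of all the fields \cite{XF}, and here the outgoing values are the unknowns.

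For the finite interval, the linear threshold is classical \cite{Kroll,Harris,BH}, and so are the steady states in elliptic functions \cite{Meadors}. Their stability and the time-dependent regime have been studied in plasma physics \cite{HS,FB,BLPP}. We know of no theorem that gives the long-time behaviour of arbitrary solutions, even below the linear threshold.

We prove such a theorem here. The Lax pair is used without reconstructing the solution. It yields two opposite inequalities, one at each end of the chain, in which the unknown reflected wave cancels. What remains is a bound on the total fluctuation of the outgoing flux, and this forces convergence (Theorem~\ref{t1}). We then identify the stable limit (Theorem~\ref{t2}) and treat phonons at and beyond the zone edge (Theorem~\ref{t3}). We have not been able to consult \cite{HS,FB,BLPP}, so we claim no priority for the linear part of Theorem~\ref{t2}.

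All theorems concern the envelope equations. Their derivation from the lattice is formal, as it is in \cite{SL}.

\section{Three-wave scattering in the Davydov chain}

\subsection{Model and selection rule}

With $\nabla^2$ the second difference, the dimensionless model is
\[
i\dot\Psi_n+\nabla^2\Psi_n=Q_n\Psi_n,\qquad
\ddot Q_n-V^2\nabla^2Q_n=\nabla^2|\Psi_n|^2,\qquad 0<V<2 .
\]
Take an incident wave, a reflected wave of lower frequency, and a sound wave:
\begin{align*}
\Psi_n&\simeq\epsilon V\sqrt{2/\Omega}\,
\big(Ae^{i(k_1n-\omega_1t_0)}+Be^{-i(k_2n+\omega_2t_0)}\big),\\
Q_n&\simeq-i\epsilon g\,e^{i(Kn-\Omega t_0)}+\text{c.c.}
\end{align*}
Here $t_0$ is the lattice time, $0<k_2<k_1<\pi$, $\omega_j=2-2\cos k_j$, $K=k_1+k_2$ and $\Omega=2V\sin(K/2)$. The resonance $\omega_1=\omega_2+\Omega$ reduces to $k_2=k_1-2\varphi$ with $\varphi=\arcsin(V/2)$. In the variables $x=\epsilon n$, $t=\epsilon t_0$, the secular terms of order $\epsilon^2$ vanish if
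\begin{equation}\label{lab}
A_t+v_1A_x=-Bg,\qquad B_t-v_2B_x=A\bar g,\qquad g_t+v_3g_x=A\bar B,
\end{equation}
where $v_{1,2}=2\sin k_{1,2}$ and
\[
v_3=V\cos(k_1-\varphi)=\tfrac12(v_1-v_2).
\]
The velocity $v_3$ changes sign at $k_1=\pi/2+\varphi$, where $K$ reaches the zone edge $\pi$.

One sign differs from \cite{SL}. The term $2\partial_{t_0}\partial_{t_1}q^{(0)}$ on the right of their second-order equation should carry a minus sign. Correcting it reverses the acoustic group velocity and exchanges the stability of their two selection rules, so that the unstable rule is the one used above. The system they simulated is nevertheless equivalent to \eqref{lab} with $v_3<0$.

\subsection{Boundary-value problem}

We allow any velocities with $v_1,v_2>0$ and $-v_2<v_3<v_1$. Only the pump enters the chain:
\begin{equation}\label{bc}
A(0,t)=A_c>0,\qquad B(L,t)=0,\qquad
\begin{cases}g(0,t)=0&\text{if }v_3>0,\\ g(L,t)=0&\text{if }v_3<0.\end{cases}
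\end{equation}
The initial data are arbitrary complex Lipschitz functions satisfying \eqref{bc}.

Integration along characteristics gives a unique local solution. It obeys
\[
\partial_t(|A|^2+|g|^2)+\partial_x(v_1|A|^2+v_3|g|^2)=0 .
\]
The flux through a characteristic of $B$ is $(v_1+v_2)|A|^2+(v_3+v_2)|g|^2$, and its integral up to time $t$ is at most $C(1+t)$. Hence $|B|\le C(1+t)$, Gronwall's lemma bounds $A$ and $g$, and the solution is global.

Difference quotients show that the solution is locally Lipschitz. Its first derivatives solve transport equations with locally bounded right-hand sides. They therefore have traces on lines transverse to their characteristics, and the quadratic identities below hold in the sense of distributions.

\subsection{Absorption laws}

Each reflected quantum is created together with one phonon of frequency $\Omega$. Absorption is thus measured by the conversion rate
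\[
\mathcal R(t)=\frac{v_2|B(0,t)|^2}{v_1A_c^2}.
\]

Suppose first that $v_3>0$. Rescale $A,B,g$ by the factors $A_c^{-1}\sqrt{v_j/v_1}$, $j=1,2,3$. As new coordinates take $x$ and the retarded time $t-(L-x)/v_2$, both multiplied by $A_c/\sqrt{v_2v_3}$. Keeping the same letters, we get
\begin{equation}\label{sys}
\begin{gathered}
A_x+pA_t=-Bg,\qquad B_x=-A\bar g,\qquad g_x+rg_t=A\bar B,\\
A(0,t)=1,\qquad g(0,t)=0,\qquad B(\ell,t)=0,
\end{gathered}
\end{equation}
with
\[
\ell=\frac{A_cL}{\sqrt{v_2v_3}},\qquad p=\frac1{v_1}+\frac1{v_2},\qquad
r=\frac1{v_3}+\frac1{v_2},\qquad \delta:=r-p>0 .
\]

A steady state is determined by $B(0)=\mu e^{-i\vartheta}$, $\mu\ge0$. For $\mu\ge1$ the field $B$ never vanishes. For $\mu<1$, in terms of Jacobi functions of modulus $\mu$,
\begin{equation}\label{steady}
(A,B,g)=(\dn x,\ \mu e^{-i\vartheta}\cn x,\ \mu e^{i\vartheta}\sn x).
\end{equation}
The steady states are therefore the transparent state $(1,0,0)$ and finitely many circles $\mathcal S_n$, parametrized by $\vartheta$. Their moduli solve
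\begin{equation}\label{quant}
(2n+1)\,\mathbf K(\mu_n)=\ell,\qquad n\ge0,\quad (2n+1)\pi/2<\ell,
\end{equation}
where $\mathbf K$ is the complete elliptic integral of the first kind.

\begin{theorem}\label{t1}
Let $v_3>0$. For every solution, the uniform distance to the transparent state or to one fixed circle $\mathcal S_n$ tends to zero as $t\to\infty$. In particular $\lim\mathcal R(t)$ exists and equals $0$ or one of the numbers $\mu_n^2$. If $\ell\le\pi/2$, every solution tends to the transparent state.
\end{theorem}

\begin{theorem}\label{t2}
Let $v_3>0$ and $\ell>\pi/2$. Every solution starting uniformly close enough to $\mathcal S_0$ converges exponentially to a point of $\mathcal S_0$. All other steady states are linearly unstable.
\end{theorem}

\begin{theorem}\label{t3}
\textup{(a)} Let $v_3=0$. If $g$ vanishes identically on the segment $t=(L-x)/v_2$, then $B=g=0$ at all later times. Otherwise, and in particular whenever $g(L,0)\ne0$,
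\[
\frac1T\int_0^T\mathcal R(t)\,dt=1+O(T^{-1/2}),
\]
however small $A_c$ and $L$ may be.

\textup{(b)} Let $v_3<0$. Then $B=g=0$ for $t\ge L/|v_3|$, however large $A_c$ may be.
\end{theorem}

\section{Relaxation to a steady state}

\subsection{Conservation laws}

For a solution of \eqref{sys} put
\begin{gather*}
a=|A|^2,\quad b=|B|^2,\quad c=|g|^2,\qquad F=a+c,\quad \rho=pa+rc,\\
\mathcal E=p|A_x|^2+r|g_x|^2+\rho^2/\delta,\qquad
\Phi=|A_x|^2+|g_x|^2+F\rho/\delta .
\end{gather*}
Then
\begin{equation}\label{laws}
\rho_t+F_x=0,\qquad rc_t+(b+c)_x=0,\qquad \mathcal E_t+\Phi_x=0 .
\end{equation}
The first two are the Manley--Rowe relations. For the third, differentiate \eqref{sys}:
\[
(\partial_x+p\partial_t)A_x=cA-Bg_x,\qquad
(\partial_x+r\partial_t)g_x=\bar BA_x-ag .
\]
The derivative terms of $\mathcal E_t+\Phi_x$ then add up to $ca_x-ac_x$, and
\[
\delta(ca_x-ac_x)=F_x\rho-F\rho_x=-(\rho^2)_t-(F\rho)_x .
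\]

These laws give bounds that are uniform in time. Since $F\ge\rho/r$ and $F(0,t)=1$, the quantity $W=\int_0^\ell(2\ell-x)\rho\,dx$ satisfies $\dot W\le2\ell-W/(2\ell r)$ and is bounded. So is $|B|\le\frac12\int_0^\ell F\,dx$. Gronwall's lemma in $x$ along the characteristics then bounds $A$ and $g$. Finally $\Phi\ge\mathcal E/r$ and $\Phi(0,t)=b(0,t)+p/\delta$, so the weighted argument also applies to $\mathcal E$. Thus
\begin{equation}\label{bound}
\sup_{t\ge0}\|(A,B,g)(\cdot,t)\|_{H^1(0,\ell)}<\infty .
\end{equation}

\subsection{A determinant inequality}

The next lemma will control the unknown reflected wave at the entrance. The exact value of its constant is essential.

\begin{lemma}\label{det}
Let $B(s)$ be bounded with compact support. For $\lambda>0$ let $R_1,R_2$ be the Fourier multipliers on $L^2(\mathbb R)$ with symbols $(\lambda+iE_j(k))^{-1}$, where
\[
E_1(k)=pk+\frac1{\delta k},\qquad E_2(k)=rk .
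\]
Then $\cK=\bar BR_1BR_2$ is trace class and
\[
\int_0^\infty\log|\det(1+\cK)|\,d\lambda\ \ge\ -\kappa\int|B|^2ds,\qquad
\kappa=\frac{\log(r/p)}{2\delta}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $B$. A multiplier $R$ satisfies $\|BR\|_{HS}=(2\pi)^{-1/2}\|B\|_{L^2}\|R\|_{L^2(dk)}$. Since $|E_1|\ge C^{-1}(1+|k|)$, we have
\[
\|\cK\|_{\rm tr}\le C\lambda^{-1/2},\qquad \|\cK\|_{HS}\le C\lambda^{-3/2}.
\]
Write $\log|\det(1+\cK)|=\Re\Tr\cK+h(\cK)$, where $h$ is the sum of $\log|1+z|-\Re z$ over the eigenvalues $z$. Each term is at most $\min(2|z|,|z|^2/2)$. By Weyl's inequalities \cite{Simon},
\begin{equation}\label{dom}
h(\cK)\le C\min(\lambda^{-1/2},\lambda^{-3}).
\end{equation}
For real nonzero $E,E'$,
\begin{equation}\label{res}
\int_0^\infty\Re\frac{d\lambda}{(\lambda+iE)(\lambda+iE')}=
\begin{cases}\pi/(|E|+|E'|),&EE'<0,\\0,&EE'>0.\end{cases}
\end{equation}
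With $\hat B$ the unitary Fourier transform, define
\[
S=\frac12\iint_{kk'<0}\frac{|\hat B(k-k')|^2}{|E_1(k)|+|E_2(k')|}\,dk\,dk' .
\]
Let $S_0$ be the same integral with $E_1$ replaced by $pk$. For every $q>0$ we have $\int_0^q dk/(pk+r(q-k))=2\kappa$, so $S_0=\kappa\int|B|^2$.

\emph{The trace.} We have
\[
\Tr\cK=\frac1{2\pi}\iint|\hat B(q)|^2R_1(k)R_2(k-q)\,dk\,dq .
\]
Let $R_1^0=(\lambda+ipk)^{-1}$. Then $\int R_1^0(k)R_2(k-q)\,dk=0$, because both poles lie in the upper half-plane. We may therefore replace $R_1$ by $R_1-R_1^0=-iR_1R_1^0/(\delta k)$. After this subtraction,
\[
\int_0^\infty|(R_1-R_1^0)(k)\,R_2(k-q)|\,d\lambda\le
\frac{C}{(1+k^2)\sqrt{|k|\,|k-q|}} .
\]
The integral of the right side over $k$ is $O(\log(2+1/|q|))$, and $\hat B\in L^2\cap L^\infty$. Fubini's theorem now applies, and \eqref{res} gives
\begin{equation}\label{trace}
\int_0^\infty\Re\Tr\cK\,d\lambda=S-S_0 .
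\end{equation}

\emph{The remainder.} Divide the $k$-axis into dyadic intervals of length $2^{-N}$. On each, let $E_j^N$ be the value of $E_j$ at the endpoint farther from $0$, and define $R_j^N$ accordingly. Let $\Pi_N$ project onto the functions of $k$ that are constant on these intervals and vanish for $|k|>N$. On its finite-dimensional range put $B_N=\Pi_NB\Pi_N$ and $\cK_N=B_N^*R_1^NB_NR_2^N$, and consider the Hermitian matrices
\[
H=\begin{pmatrix}E_1^N&iB_N\\-iB_N^*&E_2^N\end{pmatrix},\qquad
H_0=\begin{pmatrix}E_1^N&0\\0&E_2^N\end{pmatrix}.
\]
Schur's formula gives $\det(1+\cK_N)=\det(\lambda+iH)/\det(\lambda+iH_0)$. Since $\int_0^\infty\log|1+iE/\lambda|\,d\lambda=\pi|E|/2$,
\[
\int_0^\infty\log|\det(1+\cK_N)|\,d\lambda=\frac\pi2\big(\Tr|H|-\Tr|H_0|\big)\ge0 .
\]
The last inequality holds because $\Tr|H|\ge\Tr(H\operatorname{sgn}H_0)=\Tr|H_0|$.

The Fourier kernel of $B_N$ consists of cell averages of that of $B$. By \eqref{res} and Jensen's inequality, $\int_0^\infty\Re\Tr\cK_N\,d\lambda\le S_N$, where $S_N$ is $S$ with $E_j^N$ in place of $E_j$. Hence $\int_0^\infty h(\cK_N)\,d\lambda\ge-S_N$.

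The lower bounds $|E_1^N|\ge C^{-1}(1+|k|)$ and $|E_2^N|\ge r|k|$ are uniform in $N$. Dominated convergence gives $S_N\to S$ and $R_j^N\to R_j$ in $L^2(dk)$. As $\Pi_N\to1$ strongly, $\cK_N\to\cK$ in trace norm for each $\lambda$. The bound \eqref{dom} is also uniform in $N$, so Fatou's lemma yields $\int_0^\infty h(\cK)\,d\lambda\ge-S$. Adding \eqref{trace} completes the proof.
\end{proof}

\subsection{Entropy estimate}

\begin{lemma}\label{entropy}
Every solution of \eqref{sys} satisfies
\[
\int_0^\infty\big(F\log F-F+1\big)(\ell,t)\,dt<\infty .
\]
\end{lemma}

\begin{proof}
System \eqref{sys} is the compatibility condition of the following form of the Lax pair of \cite{ZM}:
\begin{equation}\label{lax}
\begin{aligned}
\psi_{0,x}&=\lambda\psi_0+(p\bar A\psi_1+r\bar g\psi_2)/\delta,&\quad
\delta\psi_{0,t}&=-\bar A\psi_1-\bar g\psi_2,\\
\psi_{1,x}&=A\psi_0,& p\psi_{1,t}&=\lambda\psi_1-A\psi_0-B\psi_2,\\
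\psi_{2,x}&=g\psi_0,& r\psi_{2,t}&=\lambda\psi_2-g\psi_0+\bar B\psi_1 .
\end{aligned}
\end{equation}
For $\lambda>0$ let $\nu=\nu(\lambda;a,c)$ be the nonnegative root of
\begin{equation}\label{nu}
\delta\nu=\frac a{\lambda+p\nu}+\frac c{\lambda+r\nu},
\end{equation}
and put $\nu_0=\nu(\lambda;1,0)$. Fix $T$ and take the solution of \eqref{lax} with $\psi(0,T)=(1,\delta\nu_0,0)$. Below, $C$ and the $O$-terms are uniform in $T$ and $\lambda$.

The form $N=\delta|\psi_0|^2-p|\psi_1|^2-r|\psi_2|^2$ satisfies
\[
N_x=2\delta\lambda|\psi_0|^2,\qquad N_t=-2\lambda(|\psi_1|^2+|\psi_2|^2),\qquad
N(0,T)=\delta^2\lambda\nu_0>0 .
\]
So $N>0$ on $[0,\ell]\times[0,T]$, and the ratios $u_j=\psi_j/\psi_0$ are bounded there. With $\sigma=(p\bar Au_1+r\bar gu_2)/\delta$,
\begin{equation}\label{ric}
(\log\psi_0)_x=\lambda+\sigma,\qquad u_{1,x}=A-(\lambda+\sigma)u_1,\qquad
u_{2,x}=g-(\lambda+\sigma)u_2 .
\end{equation}
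Likewise $pu_{1,t}=\lambda u_1+O(1)$ and $ru_{2,t}=\lambda u_2+O(1)$. Integrate backward in $t$ along $x=0$, using $\nu_0\le C/(1+\lambda)$, and then forward in $x$. This gives
\begin{equation}\label{small}
|u_1|+|u_2|\le C/(1+\lambda).
\end{equation}
We now compare the values of $I(x)=\log|\psi_0(x,0)/\psi_0(x,T)|$ at the two ends.

\emph{Across the chain.} By \eqref{ric},
\[
I(\ell)-I(0)=\Re\int_0^\ell[\sigma(x,0)-\sigma(x,T)]\,dx ,
\]
which is bounded. Moreover
\[
\delta\lambda\sigma=\rho-p\bar Au_{1,x}-r\bar gu_{2,x}-\delta\sigma^2 .
\]
Integrate by parts and use \eqref{bound} and \eqref{small}. For $\lambda\ge1$ we obtain
\begin{equation}\label{across}
I(\ell)-I(0)=\frac Y{\delta\lambda}+O(\lambda^{-2}),
\end{equation}
where, by \eqref{laws},
\[
Y=\int_0^\ell[\rho(x,0)-\rho(x,T)]\,dx=\int_0^T[F(\ell,t)-1]\,dt=O(1).
\]

\emph{The exit.} Put $M=\delta|\psi_0|^2+p|\psi_1|^2+r|\psi_2|^2$. Then
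\[
-\tfrac12M_t=2\Re\,\bar\psi_0(\bar A\psi_1+\bar g\psi_2)
-\lambda(|\psi_1|^2+|\psi_2|^2)\le\nu M .
\]
Here we used \eqref{nu}, the inequality $2|A\psi_0\psi_1|\le(\lambda+p\nu)|\psi_1|^2+a|\psi_0|^2/(\lambda+p\nu)$, and its analogue for $g$. With \eqref{small} it follows that
\begin{equation}\label{exit}
I(\ell)\le\int_0^T\nu\big(\lambda;a(\ell,t),c(\ell,t)\big)\,dt+\frac C{(1+\lambda)^2}.
\end{equation}

The integral of $\nu$ over $\lambda$ is explicit. Put $\lambda=z\nu$, so that $\delta\nu^2=a/(z+p)+c/(z+r)$. If $\lambda=\Lambda$ corresponds to $z=Z$, then $Z\sim\delta\Lambda^2/F$ and
\[
\int_0^\Lambda\nu\,d\lambda=\tfrac12\int_0^Z\nu^2dz+\tfrac12Z\nu^2\big|_{z=Z}.
\]
As $\Lambda\to\infty$, uniformly for bounded $a$ and $c$, this gives
\begin{equation}\label{area}
2\delta\int_0^\Lambda(\nu-\nu_0)\,d\lambda=
(F-1)\Big(1+\log\frac{\delta\Lambda^2}p\Big)-F\log F-c\log\frac rp+o(1).
\end{equation}

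\emph{The entrance.} At $x=0$, with $s=T-t$, the time equations read
\[
\delta\psi_0'=\psi_1,\qquad p\psi_1'=-\lambda\psi_1+\psi_0+B\psi_2,\qquad
r\psi_2'=-\lambda\psi_2-\bar B\psi_1 .
\]
Extend $B$ by zero outside $0\le s\le T$. The combination $y=\psi_0+p\nu_0\psi_1$ obeys $y'=\nu_0(y+B\psi_2)$. We claim that
\begin{equation}\label{jost}
\det(1+\cK)=e^{-\nu_0T}y(T)/y(0),
\end{equation}
a formula of Jost--Pais type \cite{JP}.

To see this, note that the symbol of $R_1$ is $z/(pz^2+\lambda z-1/\delta)$ with $z=ik$. Its only pole in $\Re z>0$ is $\nu_0$, with residue $w=\delta\nu_0^2/y(0)$. The convolution kernel of $R_1$ is therefore $R^c(s)-we^{\nu_0s}$, where $R^c$ is the causal Green function.

On $L^2(0,T)$, the operator $\cK^c=\bar BR^cBR_2$ differs from $\cK$ by rank one. It is a trace-class Volterra operator, so $\det(1+\cK^c)=1$. Hence
\[
\det(1+\cK)=1-w\int_0^Te^{-\nu_0s}BR_2f\,ds,\qquad f=(1+\cK^c)^{-1}\bar Be^{\nu_0s}.
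\]
On the other hand $\psi_1=\delta\nu_0e^{\nu_0s}+R^cB\psi_2$ and $\psi_2=-R_2\bar B\psi_1$, so $\psi_2=-\delta\nu_0R_2f$. Integrating the equation for $y$ proves \eqref{jost}.

By \eqref{small} and \eqref{jost}, $\log|\det(1+\cK)|\le I(0)-T\nu_0+C(1+\lambda)^{-2}$. Lemma~\ref{det} then gives
\begin{equation}\label{entrance}
\liminf_{\Lambda\to\infty}\ 2\delta\int_0^\Lambda(I(0)-T\nu_0)\,d\lambda
\ge-\log\frac rp\int_0^Tb(0,t)\,dt-C .
\end{equation}

\emph{Comparison.} Integrate \eqref{across} and \eqref{exit} in $\lambda$ up to $\Lambda$, and use \eqref{area} and \eqref{entrance}. The divergent term $2Y\log\Lambda$ appears on both sides and cancels. Letting $\Lambda\to\infty$ at fixed $T$ leaves
\[
\int_0^T(F\log F)(\ell,t)\,dt\le\log\frac rp\int_0^T[b(0,t)-c(\ell,t)]\,dt+C .
\]
By \eqref{laws}, the integral on the right equals $r\int_0^\ell[c(x,T)-c(x,0)]\,dx$, which is bounded. Since $Y$ is bounded and $F\log F-F+1\ge0$, the lemma follows.
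\end{proof}

\subsection{Convergence}

We can now prove Theorem~\ref{t1}. Since $F$ is bounded, Lemma~\ref{entropy} implies $F(\ell,\cdot)-1\in L^2(0,\infty)$. Consider the bounded functional $J=\int_0^\ell(\mathcal E-rc)\,dx$. From \eqref{laws} and $\rho=pF+\delta c$,
\begin{equation}\label{J}
\dot J=-D-(F-1)\Big(c+\frac p\delta(F+1)\Big)\Big|_{x=\ell},\qquad
D=\big(p^2|A_t|^2+r^2|g_t|^2\big)\big|_{x=\ell}.
\end{equation}

The boundary term $D$ controls the motion inside the chain. Put
\[
P=|A_t|^2+|B_t|^2+|g_t|^2,\qquad P_0=p|A_t|^2+r|g_t|^2\le rP .
\]
Differentiating \eqref{sys} in time gives $P_x+P_{0,t}\ge-CP$. Hence $m(x)=\int_t^{t+rx}P(x,t')\,dt'$ satisfies $m'\ge P_0(x,t)-Cm$ and $m(0)=0$. As $B_t(\ell,\cdot)=0$, it follows with $\tau=r\ell$ that
\[
\varepsilon(t):=\int_0^\ell P_0(x,t)\,dx\le C\int_t^{t+\tau}D\,dt' .
\]
Together with \eqref{J} this gives, as $t\to\infty$,
\begin{equation}\label{almost}
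J(t+\tau)\le J(t)-\frac{\varepsilon(t)}C+o(1),\qquad
\sup_{[t,t+\tau]}J\le J(t)+o(1).
\end{equation}

Suppose that $\varepsilon(t_i)\to0$ along some sequence. By \eqref{bound}, a subsequence of the profiles converges uniformly. By \eqref{sys}, their $x$-derivatives then converge in $L^2$. The convergence is thus in $H^1$, and the limit is a steady state.

The functional $J$ takes finitely many values on steady states. Let $j$ be any other number. By the previous paragraph there is $\eta>0$ such that $|J(t)-j|\le\eta$ implies $\varepsilon(t)\ge\eta$. For large $t$, \eqref{almost} then shows that $J(t)\le j$ implies $J(t+\tau)\le j$. Consequently $\liminf J<j$ implies $\limsup J\le j$.

Such numbers $j$ are dense, so $J$ converges. Then $\varepsilon(t)\to0$ by \eqref{almost}, and every limit point of the trajectory is steady. The set of limit points is connected, so it is the transparent state or lies in a single $\mathcal S_n$.

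Finally, $\varepsilon\to0$ and \eqref{bound} show that the fields change by $o(1)$, uniformly in $x$, over time intervals of bounded length. The conclusion therefore also holds in the unretarded time. \qed

\section{Stability of the steady states}

In this section $(A,B,g)$ is a steady state \eqref{steady} with $\vartheta=0$ and $\mu=\mu_n$, so that $A^2+g^2=1$ and $B^2+g^2=\mu^2$. Real and imaginary perturbations decouple. In each class we seek modes $e^{st}(\alpha,\beta,\gamma)(x)$ with $\alpha(0)=\gamma(0)=\beta(\ell)=0$.

\subsection{Amplitude perturbations}

The equations are
\begin{equation}\label{amp}
\alpha'+ps\alpha=-g\beta-B\gamma,\quad \beta'=-g\alpha-A\gamma,\quad
\gamma'+rs\gamma=B\alpha+A\beta .
\end{equation}
With $f=A\alpha+g\gamma$ and $\theta=A\gamma-g\alpha$, so that $\gamma=gf+A\theta$, they become
\[
f'=-s(pf+\delta g\gamma),\qquad \theta'=\beta-s(p\theta+\delta A\gamma),\qquad
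\beta'=\theta-2A\gamma .
\]
Let $\mathcal D(s)$ be the value $\beta(\ell)$ for the solution with $(\alpha,\beta,\gamma)(0)=(0,1,0)$. It is an entire function, and its zeros are the eigenvalues.

No zero lies on the imaginary axis. For $s=0$ the solution is the $\mu$-derivative of \eqref{steady}, whence $\mathcal D(0)=-(2n+1)B'(\ell)\,d\mathbf K/d\mu\ne0$. For $s=i\omega\ne0$, the quantity
\[
\mathcal Q=\omega^2\big[(p+r)(|f|^2+|\theta|^2)-\delta|\beta|^2\big]
-4\Re(s\theta\bar\beta)+\frac4\delta|f|^2
\]
is independent of $x$. Indeed, with $X=4\omega^2\Re\,\bar\beta(p\theta+\delta A\gamma)$, its three terms have derivatives
\[
X,\qquad -X+8\Re(sA\theta\bar\gamma),\qquad 8\Re(sgf\bar\gamma),
\]
whose sum is $8\Re(s|\gamma|^2)=0$. But $\mathcal Q(0)=-\delta\omega^2<0$, whereas $\beta(\ell)=0$ would give $\mathcal Q(\ell)\ge0$.

We count the zeros in $\Re s>0$ by lowering $r$ to $p$. For $\Re s\ge0$ the solution of \eqref{amp} is bounded uniformly in $s$ and $r\ge p$. In $\mathcal D-1=-\int_0^\ell(g\alpha+A\gamma)\,dx$, express $\alpha$ and $\gamma$ through the terms $ps\alpha$ and $rs\gamma$ of \eqref{amp}, and integrate by parts. This gives $\mathcal D=1+O(1/|s|)$ uniformly.

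At $r=p$ we have $f=0$. Setting $z=ps/2$ and $y=e^{zx}\theta$, the eigenvalue problem becomes
\[
y''+(A^2-g^2)y=z^2y,\qquad y(0)=0,\qquad y'(\ell)=-zy(\ell).
\]
A nontrivial solution has $y(\ell)\ne0$ and satisfies
\begin{equation}\label{pencil}
z^2\int_0^\ell|y|^2+z|y(\ell)|^2+q(y)=0,\qquad
q(y)=\int_0^\ell\big(|y'|^2-(A^2-g^2)|y|^2\big).
\end{equation}
So there are no imaginary zeros at $r=p$ either. By the argument principle, the number of zeros in $\Re s>0$ is the same for all $r\ge p$.

For $n=0$ we have $g>0$ on $(0,\ell]$, $g'(\ell)=0$ and $g''=-(A^2+B^2)g$. Hence
\[
q(y)=\int_0^\ell\big(g^2|(y/g)'|^2+\mu^2|y|^2\big)>0,
\]
and \eqref{pencil} forces $\Re z<0$.

For $n\ge1$, use $B''+(A^2-g^2)B=0$. The function equal to $B$ on $[\mathbf K,3\mathbf K]$ and to zero elsewhere has $q=0$. It is not smooth at $\mathbf K$, so it cannot minimize $q$, and $q$ takes negative values. The lowest eigenvalue of the form in \eqref{pencil} is thus negative at $z=0$ and positive for large $z$. It vanishes at some $z>0$, which proves instability.

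The transparent state leads directly to \eqref{pencil} with $A=1$, $g=0$ and $z=rs/2$. It is unstable because $q(\sin(\pi x/2\ell))<0$ for $\ell>\pi/2$.

\subsection{Phase perturbations}

Let $n=0$. The equations are now
\[
\alpha'+ps\alpha=-g\beta-B\gamma,\quad \beta'=-g\alpha+A\gamma,\quad
\gamma'+rs\gamma=B\alpha-A\beta .
\]
Put $\xi=\alpha/A$, $\zeta=\gamma/g$ and $G=Bg\alpha-AB\gamma-Ag\beta$. These functions are smooth on $[0,\ell]$, and $G(0)=G(\ell)=0$. They satisfy
\begin{equation}\label{G}
A^2(\xi'+ps\xi)=g^2(\zeta'+rs\zeta)=G,\qquad G'=-sABg\,(p\xi-r\zeta).
\end{equation}
Differentiate $|s|^2(p^2|\alpha|^2+r^2|\gamma|^2)-2\Re[s\bar G(p\xi+r\zeta)]$ with the help of \eqref{G}, and integrate over $[0,\ell]$. The result is
\[
|s|^2\big(p^2|\alpha(\ell)|^2+r^2|\gamma(\ell)|^2\big)
+2\Re s\int_0^\ell\big(pA^2|\xi'|^2+rg^2|\zeta'|^2\big)dx=0 .
\]
If $\Re s\ge0$ and $s\ne0$, the mode vanishes at $x=\ell$ and hence everywhere.

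For $s=0$ the only mode is $(0,-B,g)$, the tangent to $\mathcal S_0$. A Jordan chain would give a solution of the form $t(0,-B,g)+w(x)$. For it, \eqref{G} with $\partial_t$ in place of $s$ gives $G'=rABg>0$ on $(0,\ell)$, contradicting $G(0)=G(\ell)$. The eigenvalue $0$ is thus algebraically simple.

\subsection{Nonlinear stability}

Return to the coordinates of \eqref{lab}. Let $w$ be a solution of the linearized problem, or the difference between a solution and a nearby steady state. It has zero inflow, and each component is driven, with bounded coefficients, by the other two only.

Subtract the free transport of $w(0)$, which vanishes after the time $T_0=L/\min v_j$. Since the three velocities are distinct, the resulting source has integral $O(\|w(0)\|_{L^1})$ along each characteristic. Gronwall's lemma gives
\begin{equation}\label{smooth}
\|w(T_0)\|_{L^\infty}\le C\|w(0)\|_{L^2}.
\end{equation}
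The linearized semigroup on $L^2$ is therefore Hilbert--Schmidt at time $T_0$. By the spectral decomposition of eventually compact semigroups \cite[Section V.3]{EN} and the two preceding subsections, it equals $\Pi+O(e^{-\eta t})$. Here $\eta>0$ and $\Pi$ is a projection onto the tangent to $\mathcal S_0$.

Suppose that the initial state is within a small uniform distance $\varepsilon$ of a point of $\mathcal S_0$. By Duhamel's formula, the solution at time $T$ is within $Ce^{-\eta T}\varepsilon+C_T\varepsilon^2$ in $L^2$ of a point of $\mathcal S_0$ whose phase differs by $O(\varepsilon)$. Fix $T$ large and then take $\varepsilon$ small. By \eqref{smooth}, the uniform distance to that point at time $T+T_0$ is at most $\varepsilon/2$. Iteration gives exponential convergence of the solution and of the phase. This proves Theorem~\ref{t2}. \qed

\section{Phonons at and beyond the zone edge}

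Part (b) of Theorem~\ref{t3} is a matter of causality. For given $A$, the pair $(B,\bar g)$ solves a linear homogeneous system with two negative velocities and zero inflow. It therefore vanishes for $x\ge L-|v_3|t$.

Now let $v_3=0$ and put $\sigma=A_c\sqrt{p/v_2}$. Rescale $A$ and $B$ as before, and divide $g$ by $\sigma\sqrt{v_1v_2}$. Multiply $x$ by $\sigma$ and the retarded time by $\sigma/p$. With $\ell=\sigma L$,
\[
A_x+A_t=-Bg,\quad B_x=-A\bar g,\quad g_t=A\bar B,\qquad A(0,t)=1,\quad B(\ell,t)=0 .
\]
If $g(\cdot,0)=0$, uniqueness for the linear system for $(B,\bar g)$ gives $B=g=0$. Assume therefore that $g(\cdot,0)\not\equiv0$. The laws $a_x+(a+c)_t=0$ and $b_x+c_t=0$ give
\begin{equation}\label{mass}
\int_0^\ell(a+c)(x,T)\,dx\le T+C,\qquad \int_0^Tb(0,t)\,dt\le T+C .
\end{equation}
It remains to bound the last integral from below.

The Lax pair is
\[
\psi_x=U\psi,\quad U=\begin{pmatrix}\lambda&\bar A&\bar g\\A&0&0\\g&0&0\end{pmatrix},\qquad
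\psi_t=\begin{pmatrix}0&-\bar A&0\\-A&\lambda&-B\\0&\bar B&0\end{pmatrix}\psi .
\]
Take $\lambda>0$ and $\psi(0,T)=(1,0,0)$. The form $N=|\psi_0|^2-|\psi_1|^2-|\psi_2|^2$ satisfies $N_x=2\lambda|\psi_0|^2$ and $N_t=-2\lambda|\psi_1|^2$, so it is positive on $[0,\ell]\times[0,T]$. We claim that for some $\lambda>0$ and $\eta>0$, both independent of $T$,
\begin{equation}\label{seed}
|\psi_2(\ell,0)|\ge\eta\,|\psi_0(0,0)| .
\end{equation}

The argument borrows from Bennewitz's proof of the local Borg--Marchenko theorem \cite{Ben}. At $t=0$, let the row vector $\chi=(\chi_0,\chi_\perp)$ solve $\chi_x=-\chi U$ with $\chi(\ell)=(0,0,1)$. Then $\psi_2(\ell,0)=\chi(0)\psi(0,0)$. Since $N>0$, \eqref{seed} holds as soon as $|\chi_0(0)|>|\chi_\perp(0)|$.

Suppose that this fails for every $\lambda>0$. The identity
\[
|\chi_0(x)|^2-|\chi_\perp(x)|^2=-1+2\lambda\int_x^\ell|\chi_0|^2
\]
then gives $2\lambda\int_0^\ell|\chi_0|^2\le1$ and $|\chi_0|\le|\chi_\perp|$. As $\chi_{\perp,x}=-\chi_0(\bar A,\bar g)$, the vector $\chi$ is bounded for $\lambda\ge1$.

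For fixed $x$, $\chi_0$ is an entire function of $\lambda$ of exponential type, and Gronwall's lemma bounds it on $\Re\lambda\le0$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants it is bounded, hence constant. It tends to zero as $\lambda\to-\infty$, so $\chi_0\equiv0$. Then $\chi\equiv(0,0,1)$, which forces $g(\cdot,0)\equiv0$. This contradiction proves \eqref{seed}.

At the exit $B=0$, so $\psi_2(\ell,t)$ is constant. With $I=\log|\psi_0(0,0)|$ we get
\[
\eta e^I\le|\psi_2(\ell,T)|\le|\psi_0(\ell,T)|
\le\exp\Big(\lambda\ell+\int_0^\ell\sqrt{a+c}\,(x,T)\,dx\Big).
\]
By \eqref{mass}, $I\le C\sqrt T$ for $T\ge1$.

At the entrance the ratios $u_j=\psi_j/\psi_0$ have modulus less than one, and
\[
(\log\psi_0)_t=-u_1,\quad (\log N)_t\le-2\lambda|u_1|^2,\quad
u_{1,t}=\lambda u_1-1-Bu_2+u_1^2 .
\]
The first two relations give $\int_0^T\Re u_1\,dt=I$ and $\lambda\int_0^T|u_1|^2dt\le I$. The real part of the third then yields
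\[
T\le\int_0^T|B(0,t)|\,dt+(\lambda+\lambda^{-1})I+1 .
\]
Since $b\ge2|B|-1$, we obtain $\int_0^Tb(0,t)\,dt\ge T-C\sqrt T$. With \eqref{mass}, this proves Theorem~\ref{t3}. \qed

\section{Conclusion}

Within the three-wave description, the fate of a wave sent into a finite Davydov chain depends on its wave number as follows.

For $2\varphi<k_1<\pi/2+\varphi$ the chain always settles into a steady state. Lasting absorption is possible exactly when $A_cL>\frac\pi2\sqrt{v_2v_3}$. The stable conversion rate is then $\mu_0^2$, where $\mathbf K(\mu_0)=A_cL/\sqrt{v_2v_3}$.

At $k_1=\pi/2+\varphi$ the lattice brings the phonons to rest. The threshold disappears, and the mean conversion is generically total. For larger $k_1$, which is the range considered in \cite{SL}, absorption is a transient that lasts at most one acoustic transit time.

We have not shown that the initial data attracted to $\mathcal S_0$ are dense, although all other steady states are unstable. It also remains to establish how long the envelope equations describe the driven lattice itself.

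\end{document}
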